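# Temperley–Lieb modules for height models on arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the height models attached to a finite connected graph and to a real eigenvector of its adjacency matrix with no zero component. For fixed, periodic and twisted periodic boundary conditions, we decompose the state space into indecomposable modules over the ordinary or periodic Temperley–Lieb category. This extends the decomposition theorems of Ikhlef and Morin-Duchesne from the ADE diagrams to all graphs, with no assumption of unitarity or semisimplicity.

If the spectral radius exceeds 2, the summands are tilting modules and vacuum modules, and we obtain their characters and multiplicities in closed form. On the affine Dynkin diagrams, we find instead indecomposable summands that vary continuously with the eigenvector.

## 1. Introduction

Restricted solid-on-solid models [1] describe heights on a lattice, with neighbouring heights constrained to be adjacent on a graph. Pasquier [2] expressed their critical weights through an eigenvector of the adjacency matrix, and thereby attached a model to each ADE diagram. His construction applies to any graph and any eigenvector without zeros. On a cycle, it gives the critical cyclic solid-on-solid models [3]. In every case, the state spaces form a module over the Temperley–Lieb category of Graham and Lehrer [4], whose loop weight $\beta$ is the eigenvalue.

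Ikhlef and Morin-Duchesne [5] proved that the ADE modules are direct sums of irreducible modules, and listed the summands for every admissible eigenvector and twist. In the language of planar algebras, the Perron–Frobenius eigenvector had been treated by Jones [6] for bipartite graphs with $\beta>2$, and by Reznikoff [7] for the ADE diagrams. Ikhlef [8] has since given a recursive decomposition algorithm for models built on fusion categories, which relies on a positive inner product. All these modules are semisimple.

For the other eigenvectors of a general graph, semisimplicity can fail. The closest results then concern spin chains. Pinet and Saint-Aubin [9] determined the structure of the periodic XXZ chain. Tilting modules appear in the open chains of Read and Saleur [10], and in the study of the periodic $sl(2|1)$ chain at $\beta=1$ by Gainutdinov, Read, Saleur and Vasseur [11]. Hazi, Martin and Parker [12] found the tilting modules of the related blob algebra.

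Here we solve the decomposition problem for all graphs. The answer depends on the spectral radius $\rho$.

- For $\rho<2$, the graph is an ADE diagram and the summands are irreducible, by [5].
- For $\rho>2$, the periodic module is a tilting module plus, if there is no twist, a vacuum module. The multiplicities are explicit sums of traces of Chebyshev polynomials (Theorem 3).
- For $\rho=2$, we also obtain all the summands (Theorem 4). Their isomorphism classes are not determined by the graph, the twist and $\beta$.

Two ingredients drive the proofs. The number of generators needed at each system size does not depend on the eigenvector, so it can be computed in a unitary model. We also determine the characters of the relevant tilting modules for every $\beta$ (Theorem 1). For those whose label has no defects, the standard multiplicities can be unbounded.

Section 2 defines the models, and Section 3 introduces the standard and tilting families. Sections 4 and 5 treat fixed and periodic boundary conditions, and Section 6 the affine Dynkin diagrams. Section 7 contains final remarks. The longer proofs are in Appendices A and B.

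## 2. Definition of the height models

We follow the conventions of [5]. The space $\mathcal L(N,N')$ is spanned by annular diagrams with $N$ outer and $N'$ inner nodes, and contractible loops have weight $\beta=-q-q^{-1}$. These spaces are generated by the caps $c_j$ and cups $c_j^\dagger$ with $j\ge0$. Those with $j\geq1$ generate the planar subspaces $\mathcal L_0(N,N')$. A *family* $\mathsf M$ is a collection of vector spaces $\mathsf M(N)$, indexed by the *size* $N\ge0$, with an action of $\mathcal L$ or $\mathcal L_0$.

Let $\mathcal G$ be a finite connected simple graph with at least one edge, adjacency matrix $A$ and spectral radius $\rho$. Let $S$ be a real vector and $K$ an automorphism of $\mathcal G$ such that
$$AS=\beta S,\qquad S_a\neq0,\qquad S_{K(a)}=\kappa S_a\quad\text{for all }a.$$
Then $\kappa=\pm1$, and we set $\kappa^{1/2}=1$ or $\mathrm i$. The space $\mathsf M_{\mathcal G,S,K}(N)$ is spanned by the walks $|\boldsymbol a\rangle=|a_0,\dots,a_N\rangle$ with $a_N=K(a_0)$. For $j\ge1$, the action is
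$$
\begin{aligned}
c_j|\boldsymbol a\rangle&=\delta_{a_{j-1},a_{j+1}}S_{a_{j+1}}^{-1}\,|a_0,\dots,a_{j-1},a_{j+2},\dots,a_N\rangle,\\
c_j^\dagger|\boldsymbol a\rangle&=\sum_{b\sim a_{j-1}}S_b\,|a_0,\dots,a_{j-1},b,a_{j-1},\dots,a_N\rangle,\\
\Omega|\boldsymbol a\rangle&=\kappa^{1/2}|a_1,\dots,a_N,K(a_1)\rangle,
\end{aligned}
$$
with $c_0=c_1\Omega^{-1}$ and $c_0^\dagger=\Omega c_1^\dagger$. At size zero, the non-contractible loop $f=c_1c_0^\dagger$ acts as the adjacency matrix of the subgraph fixed by $K$. The walks from $a$ to $b$ similarly form a family $\mathsf M_{\mathcal G,S,a,b}$ over $\mathcal L_0$. These formulas also define families for $\mathcal G=\mathbb Z$ and for complex $S$.

The *top* and the *insertion space* of a family at size $N$ are
$$\mathsf H_N=\mathsf M(N)\Big/\sum_jc_j^\dagger\,\mathsf M(N-2),\qquad \mathsf I_N=\bigcap_j\ker c_j\subseteq \mathsf M(N).$$

**Proposition 2.1.** *For both types of boundary conditions:*

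1. *If $|\beta|=\rho$, the family is semisimple.*
2. *The dimensions of $\mathsf H_N$ and $\mathsf I_N$ are equal and independent of $S$.*

*Proof.* If $|\beta|=\rho$, the sign of $S_aS_b$ is the same on all edges. Make the walks orthogonal, with squared norms $\prod_{j=1}^N|S_{a_j}|^{-1}$. Then $\Omega$ is unitary and the adjoint of $c_j$ is $\pm c_j^\dagger$. This gives (1), and also $\dim\mathsf H_N=\dim\mathsf I_N$ in this case.

The coefficient in $c_j$ depends only on the resulting walk, so $\ker c_j$ is independent of $S$. In the basis
$$|\boldsymbol a\rangle'=S_{a_1}\cdots S_{a_N}|\boldsymbol a\rangle,\tag{2.1}$$
the image of $c_j^\dagger$ is spanned by the unweighted sums $\sum_{b\sim a}|\dots,a,b,a,\dots\rangle'$. The same holds across the seam for $j=0$. Hence $\dim\mathsf H_N$ is independent of $S$. The Perron–Frobenius vector is invariant under every $K$, so (2) follows. ∎

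## 3. Standard and tilting families of modules

This section recalls the structure of the standard families and gives the characters of the tilting families, for arbitrary $q\in\mathbb C^\times$.

### 3.1 Standard families

A *label* is a pair $\lambda=(k,x)$ with $k=k(\lambda)\in\frac12\mathbb Z_{\ge0}$ and $x\in\mathbb C^\times$. We identify $(-k,x)$ with $(k,1/x)$. The standard family $\mathsf W_\lambda$ is spanned by link states with $2k$ defects, and has dimension $d_k(N)=\binom N{N/2-k}$. At size $2k$, we have $\Omega=x$, or $f=x+x^{-1}$ if $k=0$. The Gram form maps $\mathsf W_\lambda$ to the costandard family $\mathsf W_\lambda^\vee$, and its image $\mathsf Q_\lambda$ is irreducible. We write $[\mathsf M]$ for the *character* of $\mathsf M$, namely the list of its composition multiplicities.

For each $\sigma=\pm1$ and $s\in k+\mathbb Z_{>0}$ such that $x^2=q^{2\sigma s}$, draw an arrow
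$$(k,x)\to(s,xq^{\sigma(k-s)}).$$
Write $\lambda\preceq\mu$ if there is a directed path from $\lambda$ to $\mu$. We use the following results of [4]; see also [9] for the first two and [13] for the third.

- An arrow $\lambda\to\mu$ gives an injection $\mathsf W_\mu\to\mathsf W_\lambda$.
- We have $[\mathsf W_\lambda]=[\mathsf W_\lambda^\vee]=\sum_{\mu\succeq\lambda}[\mathsf Q_\mu]$.
- Up to a sign, the Gram determinant of $\mathsf W_{k,x}(N)$ is
$$\prod_{s=k+1}^{N/2}\big(x^2+x^{-2}-q^{2s}-q^{-2s}\big)^{d_s(N)}.\tag{3.1}$$

Fix $q^{1/2}$ and set $\theta_\pm=xq^{\pm k}$. The braid transfer matrices $F$ and $\bar F$ are central, and act on $\mathsf W_{k,x}$ as $\theta_++\theta_+^{-1}$ and $\theta_-+\theta_-^{-1}$. A label is *singular* if $\theta_+^2=1$ or $\theta_-^2=1$, and *regular* otherwise.

A *block* is a connected component of the graph of arrows. Let $p$ be the order of $q^2$. If $p=\infty$, a block is one label, or two regular labels joined by an arrow. If $p<\infty$, the label $(k,x)$ is isolated unless $x^2=q^{2s}$ for some $s\in k+\mathbb Z$. In that case, its block consists of the labels
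$$(t,\theta_+q^{-t}),\qquad t\in(k+p\mathbb Z)\cup(s+p\mathbb Z).\tag{3.2}$$
Sorting them by $|t|$ gives one of two shapes.

- A singular block is a *chain*. Any two labels are joined by one arrow, or by two if $\theta_+^2=\theta_-^2=1$.
- A regular block is a *ladder*. It has one label at level $\ell=0$ and two at each level $\ell\ge1$. Successive levels alternate between the two classes in (3.2). There is one arrow $\nu\to\mu$ exactly when $\ell(\mu)-\ell(\nu)$ is positive and odd.

In a block with two labels, we assign the levels $0$ and $1$.

We repeatedly use the following *counting argument*. Filter a family by the subfamilies generated in sizes at most $N$, and refine this filtration by triangularising $\Omega$, or $f$, on each top. Every factor is then a quotient of a standard family, with one factor for each eigenvalue on $\mathsf H_N$, counted with multiplicity. If the dimensions of these standard families add up to that of the family, none of the quotients is proper.

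### 3.2 Finite-dimensional quotients

Fix integers $L,D\geq1$ and a finite set $\Sigma\subset\mathbb C$. Let $\mathsf A$ be the quotient of $\bigoplus_{N,N'\le L}\mathcal L(N,N')$ by the relations
$$\Omega^{DN}=1\ \text{ at each size }N\ge1,\qquad \prod_{\alpha\in\Sigma}(f-\alpha)=0 .$$
The truncation of $\mathsf M_{\mathcal G,S,K}$ to sizes $N\le L$ is an $\mathsf A$-module if $D$ is twice the order of $K$ and $\Sigma$ contains the spectrum of $f$.

A diagram factors uniquely into two link states and a power of $\Omega$ or $f$. The relations only affect the middle factor, which now lies in a semisimple commutative algebra. The filtration by the number of through-lines is therefore a heredity chain. So $\mathsf A$ is quasi-hereditary, with the truncated $\mathsf W_\lambda$ as standard modules and with the order opposite to $\preceq$. Turning the annulus upside down gives a duality that fixes the irreducibles.

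A module is *tilting* if it has both a standard and a costandard filtration. We use these general facts [14, 15].

- We have $\mathrm{Ext}^1(\mathsf W_\lambda,\mathsf W_\mu^\vee)=0$, and both kinds of filtration pass to direct summands.
- Each label $\lambda$ of $\mathsf A$ gives one indecomposable tilting module $\mathsf T_\lambda$, and there are no others. It contains $\mathsf W_\lambda$, and its other standard factors have labels $\mu\succ\lambda$.
- Let $e_\nu$ be a primitive idempotent for $\mathsf Q_\nu$. Multiplication by $\sum_{\nu\preceq\mu}e_\nu$, which we call *cutting at $\mu$*, preserves the standard, costandard and indecomposable tilting modules with labels $\nu\preceq\mu$, and kills the others.
- If $q$ or $\Sigma$ is deformed over $\mathcal O=\mathbb C[[h]]$, the algebra remains split quasi-hereditary, and its idempotents and tilting modules lift [16, §4].

The modules $\mathsf T_\lambda$ are unchanged when $\Sigma$ is enlarged or $D$ is replaced by a multiple, and they are compatible with lowering $L$. They thus define families $\mathsf T_{k,x}$ whenever $k=0$ or $x$ is a root of unity.

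It suffices to prove our isomorphisms in each truncation. Indeed, let $H_L$ be the space of homomorphisms between two truncated families that extend to every larger truncation. If all truncations are isomorphic, finite dimensionality shows that $H_L$ contains an isomorphism and that $H_{L+1}\to H_L$ is onto. By Baire's theorem, $\varprojlim H_L$ contains an isomorphism.

### 3.3 Characters of the tilting families

**Theorem 1.** *Let $\lambda=(k,x)$, with $x$ a root of unity if $k>0$.*

1. *If $k>0$ or $x^2=1$, then $[\mathsf T_\lambda]=\sum_{\mu\succeq\lambda}[\mathsf W_\mu]$.*
2. *If $k=0$ and $x^2\ne1$, then $[\mathsf T_\lambda]=[\mathsf W_\lambda]+\sum_{\lambda\to\mu}[\mathsf T_\mu]$.*

The proof is in Appendix A. In the second case, $\mathsf W_\mu$ occurs $\ell(\mu)$ times for each $\mu\succ\lambda$.

These relations are easily inverted. If $\sum m_\mu[\mathsf W_\mu]=\sum t_\mu[\mathsf T_\mu]$, then $t_\mu=m_\mu$ when $\mu$ is minimal in its block. Otherwise,
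$$
t_\mu=\begin{cases}
m_\mu-m_{\mu^-}&\mu\text{ singular},\\[4pt]
\displaystyle\sum_{\nu\preceq\mu,\ k(\nu)>0}(-1)^{\ell(\mu)-\ell(\nu)}m_\nu\ -\sum_{\nu\to\mu,\ k(\nu)=0}m_\nu&\mu\text{ regular},
\end{cases}\tag{3.3}
$$
where $\mu^-$ is the immediate predecessor of $\mu$ in its chain.

## 4. Height modules with boundaries

The truncations of $\mathcal L_0$ are also quasi-hereditary. Their standard families $\mathsf V_k$ have dimensions $d_k-d_{k+1}$. If $p=\infty$ or $p$ divides $2k+1$, the tilting family $\mathsf T_k$ is the irreducible $\mathsf V_k$. Otherwise, let $k^+>k$ be minimal with $k+k^++1\in p\mathbb Z$. The projective cover of $\mathsf V_{k^+}$ has standard factors $\mathsf V_k$ and $\mathsf V_{k^+}$, and its socle is isomorphic to its head [17]. It is therefore self-dual and equals $\mathsf T_k$.

Define the fused adjacency matrices by $J_0=0$, $J_1=1$ and $J_{s+1}=AJ_s-J_{s-1}$.

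**Theorem 2.** *If $\rho\ge2$, then*
$$\mathsf M_{\mathcal G,S,a,b}\simeq\bigoplus_kt_k\,\mathsf T_k,\qquad t_k=(J_{2k+1})_{ab}-t_{k^-},$$
*where $k^-$ is defined by $(k^-)^+=k$, and the last term is absent if there is no such $k^-$.*

*Proof.* At the loop weight $\rho\geq2$, all the $\mathsf V_k$ are irreducible. The Perron–Frobenius family is thus a direct sum of standard families, and
$$(A^N)_{ab}=\sum_k\dim\mathsf H_{2k}\,\dim\mathsf V_k(N).$$
By Proposition 2.1, this equality holds for every $S$. The counting argument gives a standard filtration. The dual family has tops $\mathsf I_N^*$, so the same argument gives a costandard filtration. Finally, $A^N=\sum_k\dim\mathsf V_k(N)\,J_{2k+1}$, so $\mathsf V_k$ occurs $(J_{2k+1})_{ab}$ times. ∎

## 5. Height modules with periodic boundary conditions

In this section, we write $\mathsf M=\mathsf M_{\mathcal G,S,K}$. We compute its character for any graph, and then its decomposition for $\rho>2$.

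### 5.1 Composition factors

Let $A_r$ be the adjacency matrix of the subgraph fixed by $K^r$, and define the Chebyshev polynomials by $C_g(z+z^{-1})=z^g+z^{-g}$. For $N\ge1$ and $j\ge0$, write $N=gn$ and $j=gr$ with $g=\gcd(N,j)$. Choose $u$ with $un\equiv1 \pmod r$, so that $u=1$ if $r=0$. Set
$$\chi_N(j)=\kappa^{j/2}\,\mathrm{tr}\big(K^u\,C_g(A_r)\big).\tag{5.1}$$

**Proposition 5.1.** *We have $[\mathsf M]=\sum_\lambda m_\lambda[\mathsf W_\lambda]$. Here $m_{0,x}$ is the multiplicity of $x+x^{-1}$ as an eigenvalue of $A_1$. For $k>0$,*
$$m_{k,x}=\frac1{2kD}\sum_{j=0}^{2kD-1}x^{-j}\chi_{2k}(j)\quad\text{if }x^{2kD}=1,\tag{5.2}$$
*and $m_{k,x}=0$ otherwise, where $D$ is twice the order of $K$.*

For $K=1$, this is the familiar type of cyclic counting formula found in [6, 10].

*Proof.* The integers $m_\lambda$ exist by triangularity, and those with $k=0$ are read off at size zero. Put $X_N(j)=\sum_xm_{N/2,x}x^j$ for $N>0$, and $X_0=\dim\mathsf M(0)$. We compute the trace of $\Omega^j$ on $\mathsf M(N)$ in two ways.

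Extend walks by $a_{i+N}=K(a_i)$. The condition $a_{i+j}=a_i$ is then equivalent to $K^r(a_i)=a_i$ together with $a_{i+g}=K^u(a_i)$. So the trace is $\kappa^{j/2}\mathrm{tr}(K^uA_r^g)$.

A link state fixed by the same rotation has period $g$. There are $d_{g'/2}(g)$ such states with $g'$ defects per period, and each contributes $x^{g'r}$. Therefore
$$\kappa^{gr/2}\,\mathrm{tr}(K^uA_r^g)=d_0(g)X_0+\sum_{g'>0}d_{g'/2}(g)\,X_{g'n}(g'r),$$
where terms of the wrong parity vanish.

Compare this with $z^g=d_0(g)+\sum_{g'>0}d_{g'/2}(g)C_{g'}(z)$. If $K^r$ has a fixed point, then $\kappa^r=1$. Since $\gcd(u,r)=1$, the trace of $K^u$ on the subgraph fixed by $K^r$ is $X_0$. Induction on $g$ gives $X_N(j)=\chi_N(j)$, and Fourier inversion gives (5.2). ∎

In particular, whenever $\mathsf M$ is semisimple,
$$\mathsf M\simeq\bigoplus_\mu\Big(\sum_{\lambda\preceq\mu}m_\lambda\Big)\mathsf Q_\mu.\tag{5.3}$$
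This applies for $|\beta|=\rho$, and for $\rho<2$ by [5].

### 5.2 Filtrations and vacuum states

Set $S^+=S$. If $\mathcal G$ is bipartite, let $S^-$ be obtained from $S$ by changing its sign on one colour class. Let $\mathcal E$ be empty if $K\ne1$. If $K=1$, let $\mathcal E=\{+,-\}$ for bipartite graphs and $\mathcal E=\{+\}$ otherwise. For $\varepsilon\in\mathcal E$, we view $S^\varepsilon$ both as a state and as a linear form at size zero. A direct calculation gives
$$(c_0^\dagger-\varepsilon c_1^\dagger)S^\varepsilon=0,\qquad (S^\varepsilon)^t(c_0-\varepsilon c_1)=0.\tag{5.4}$$
Thus $S^\varepsilon$ generates a quotient of $\overline{\mathsf W}_\varepsilon=\mathsf W_{0,-\varepsilon q}/\mathsf W_{1,-\varepsilon}$.

Let $\mathsf M_0$ be the subfamily generated by $\mathsf M(0)$. Let $\mathsf M_+$ be the largest subfamily vanishing at size zero, and set $\mathsf M^0=\mathsf M/\mathsf M_+$.

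**Proposition 5.2.** *Let $\rho>2$, and complete the $S^\varepsilon$ to an eigenbasis of $f$. Then $\mathsf M_0$ is the direct sum of the subfamilies generated by the basis vectors. The vector $S^\varepsilon$ generates $\overline{\mathsf W}_\varepsilon$, and the others generate standard families. The quotient $\mathsf M/\mathsf M_0$ has a standard filtration. The dual statements hold for $\mathsf M^0$ and $\mathsf M_+$.*

*Proof.* Consider first the Perron–Frobenius vector, for which $q$ is real and $|q|\ne1$. The labels with $k>0$ have $|x|=1$, so they have no outgoing arrow. A label $(0,x)$ has one only if $|x+x^{-1}|=|q^s+q^{-s}|\ge\rho$ for some $s\geq1$. A proper subgraph has spectral radius below $\rho$. So this happens for exactly $|\mathcal E|$ eigenvectors of $f$, with $s=1$. Semisimplicity then gives
$$\dim\mathsf M(N)=\sum_k\dim\mathsf H_{2k}\;d_k(N)-|\mathcal E|\,d_1(N).$$

By Proposition 2.1, this equality holds for every $S$. By (5.4), its right side is the upper bound given by the counting argument. Hence there are no further relations. The same reasoning applies to the dual of $\mathsf M$. ∎

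**Proposition 5.3.** *Let $\rho>2$. Then $\mathsf M=\mathsf U\oplus\mathsf T$, where $\mathsf T$ is tilting, $\mathsf U(0)$ is spanned by the $S^\varepsilon$, and*
$$[\mathsf U]=\sum_{\varepsilon\in\mathcal E}\Big([\mathsf T_{0,-\varepsilon q}]-2[\mathsf T_{1,-\varepsilon}]+\delta_{\beta^2,4}[\mathsf T_{2,-\varepsilon q}]\Big).\tag{5.5}$$
*If $|\mathcal E|=2$ and $S^+\perp S^-$, then $\mathsf U$ is the sum of two indecomposable families, one for each $\varepsilon$. In all other cases with $K=1$, it is indecomposable. Up to isomorphism, $\mathsf U$ depends only on $\beta$, on $\mathcal E$, and on the angle between $S^+$ and $S^-$.*

The orthogonality of $S^+$ and $S^-$ is automatic for $\beta\ne0$. We call $\mathsf U$ the *vacuum family*.

*Proof.* We work in a truncation with $L\ge2$. By Proposition 5.2, an endomorphism $g$ of $\mathsf M(0)$ extends to both $\mathsf M_0$ and $\mathsf M^0$ exactly when it commutes with $f$ and both $g$ and $g^t$ preserve each line $\mathbb CS^\varepsilon$. The two extensions induce the same map $\mathsf M_0\to\mathsf M^0$. The obstruction to a common lift $\mathsf M\to\mathsf M$ lies in $\mathrm{Ext}^1(\mathsf M/\mathsf M_0,\mathsf M_+)=0$. These maps $g$ are therefore exactly the restrictions of the endomorphisms of $\mathsf M$.

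The $S^\varepsilon$ are real, so the orthogonal projection onto their span is such a map. Fitting's lemma, applied to a lift, gives a splitting $\mathsf M=\mathsf U\oplus\mathsf T$. By Proposition 5.2, $\mathsf T$ has both filtrations. Any summand of $\mathsf U$ vanishing at size zero is a summand of both $\mathsf M/\mathsf M_0$ and $\mathsf M_+$. It is thus tilting, and we move it to $\mathsf T$. Now every nonzero summand of $\mathsf U$ is nonzero at size zero.

This settles the case $|\mathcal E|\le1$. If $S^+\perp S^-$, the projection on $S^+$ splits $\mathsf U$ into two indecomposables. If not, an endomorphism of $\mathsf U(0)$ preserving both lines and their orthogonals is scalar, so $\mathsf U$ is indecomposable.

For two models with the same data, an isometry matching the lines $\mathbb CS^\varepsilon$ lifts in the same way, as does its inverse. By Fitting's lemma, both composites are automorphisms. Formula (5.5) is proved in Appendix A.4. It determines $\mathsf T$, so the truncations of $\mathsf U$ are compatible by the Krull–Schmidt theorem. ∎

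### 5.3 Decomposition for $\rho>2$

**Theorem 3.** *For every graph with $\rho>2$, and all $S$ and $K$ as in Section 2,*
$$\mathsf M_{\mathcal G,S,K}\simeq\mathsf U\oplus\bigoplus_\mu(t_\mu-u_\mu)\,\mathsf T_\mu .$$
*Here $t_\mu$ is given by (3.3) and Proposition 5.1, and $u_\mu$ is the coefficient of $[\mathsf T_\mu]$ in (5.5). For $K\ne1$, we have $\mathsf U=0$ and $u_\mu=0$.*

*Proof.* In Proposition 5.3, $\mathsf T$ is a direct sum of families $\mathsf T_\mu$. Their characters are linearly independent, and $[\mathsf T]=[\mathsf M]-[\mathsf U]$. ∎

As an example, take the complete bipartite graph on $2+3$ vertices, with $S=(1,-1;1,1,-2)$, $\beta=0$ and $K=1$. The ladder of $(0,\mathrm i)$ has labels $(k,\pm1)$ for odd $k$ and $(k,\pm\mathrm i)$ for even $k$. Proposition 5.1 gives $m=3,1,8,17,53,145$ for $k=0,\dots,5$. The part of $\mathsf M$ in this block is
$$\mathsf U\oplus\mathsf T_{0,\mathrm i}\oplus\bigoplus_\pm\big(6\,\mathsf T_{2,\pm\mathrm i}\oplus33\,\mathsf T_{4,\pm\mathrm i}\oplus56\,\mathsf T_{5,\pm1}\oplus\cdots\big).$$

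## 6. Height modules on affine Dynkin diagrams

The graphs with $\rho=2$ are the cycles and the affine diagrams $\hat D$ and $\hat E$ [18]. For $\beta=\pm2$, the decomposition is (5.3). We now assume $|\beta|<2$ and write $q=-e^{\mathrm i\theta}$, so that $\beta=2\cos\theta$. From the spectra of these graphs, $2\le p<\infty$.

The diagrams $\hat E_6,\hat E_7,\hat E_8$ do not occur. Along their longest arm, we have $S_j\propto\sin j\theta$ for $j\le3,4,6$, respectively. Their eigenvalues have $p\le3,4,5$, which forces $S_p=0$.

### 6.1 Cyclic families

On the graph $\mathbb Z$, take $S_a=\sin(a\theta+\phi)$, which has no zero if $\sin p\phi\ne0$. For an isometry $\gamma$ of $\mathbb Z$ with $S\circ\gamma=\kappa_\gamma S$, write $\mathsf Z_\gamma=\mathsf M_{\mathbb Z,S,\gamma}$. Another such isometry $R$ defines an isomorphism
$$\mathsf Z_\gamma\to\mathsf Z_{R\gamma R^{-1}},\qquad |\boldsymbol a\rangle\mapsto\kappa_R^{\lfloor N/2\rfloor}|R\boldsymbol a\rangle.$$
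Let $\tau$ be this operator for the translation by $p$. When $\gamma$ is the translation by $d\in p\mathbb Z$, we define the *cyclic family*
$$\mathsf C_{d,\zeta}=\mathsf Z_\gamma/(\tau-\zeta)\mathsf Z_\gamma .$$
Its components in the different blocks are called its *sectors*.

**Proposition 6.1.** *Let $\zeta$ be a root of unity.*

1. *If $\gamma$ is a reflection, $\mathsf Z_\gamma$ is semisimple.*
2. *We have $[\mathsf C_{d,\zeta}]=\sum_x[\mathsf W_{|d|/2,x}]$. The sum is over the $p$ eigenvalues of $\Omega$ at size $|d|$ if $d\ne0$, and over the roots of $x^p=\zeta$ if $d=0$.*
3. *A sector whose block is not a ladder is semisimple.*
4. *A ladder sector has character $[\mathsf W_{|d|/2,x}]+[\mathsf W_{|d|/2,q^d/x}]$. It is indecomposable unless $d=0$ and $\cos p\phi=0$. In that case, it is the sum of two indecomposables, the eigenspaces of a reflection.*
5. *For $d=0$, the isomorphism class of a ladder sector determines $\cos^2p\phi$.*

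The proof is in Appendix B.

### 6.2 Decomposition for $\rho=2$

On a cycle $\mathbb Z/n\mathbb Z$, the vector $S$ lifts to a multiple of $\sin(a\theta+\phi)$, and $p$ divides $n$.

Label the vertices of $\hat D_{m+2}$ by $0^\pm,1,\dots,m-1,m^\pm$. The leaves force $\beta\ne0$. Up to scale, the eigenvector is then $S_a=\cos a\theta$ in the interior and $S_{e^\pm}=\frac12\cos e\theta$ for $e=0,m$. Here $p$ is odd and divides $m$, and we take $\phi=\pi/2$.

Let $\Gamma$ be the group generated by the reflections $r_0$ and $r_m$ of $\mathbb Z$ about $0$ and $m$. The automorphism $K$ is described by an isometry $\bar K$, equal to the identity or to $a\mapsto m-a$, and by a character $\eta:\Gamma\to\{\pm1\}$, through $K(e^\pm)=(\bar Ke)^{\pm\eta(r_e)}$.

**Theorem 4.** *Let $\rho=2$ and $|\beta|<2$.*

1. *On the cycle $\mathbb Z/n\mathbb Z$, the family $\mathsf M$ is semisimple if $K$ is a reflection. If $K$ is the rotation by $r$, then*
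$$\mathsf M\simeq\bigoplus_{d\equiv r\ (\mathrm{mod}\ n)}\ \bigoplus_{\zeta^{n/p}=1}\mathsf C_{d,\zeta}.$$
2. *On $\hat D_{m+2}$, we have*
$$\mathsf M\simeq\mathsf R\oplus\mathsf R'\oplus\bigoplus_{d>0}\bigoplus_\zeta\mathsf C_{d,\zeta},\qquad \zeta^{2m/p}=\eta(r_0r_m).$$
*If $\bar K=1$, then $d\in2m\mathbb Z$ and $\mathsf R'$ is the $\eta(r_0)$-eigenspace of $r_0$ in $\bigoplus_\zeta\mathsf C_{0,\zeta}$. Otherwise, $d\in m+2m\mathbb Z$ and $\mathsf R'=0$. The family $\mathsf R$ is semisimple, so it is determined by Proposition 5.1.*

Together with Proposition 6.1, this gives all the indecomposable summands.

*Proof.* For (1), lift the walks to $\mathbb Z$. This identifies $\mathsf M$ with the quotient of $\bigoplus_\gamma\mathsf Z_\gamma$ by the translation by $n$, where $\gamma$ runs over the lifts of $K$.

For (2), we use a folding of orbifold type [19] to show that
$$\mathsf M\simeq\Big(\bigoplus_{\gamma\in\Gamma\bar K}\mathsf Z_\gamma\Big)\Big/\big\langle R-\eta(R):R\in\Gamma\big\rangle.\tag{6.1}$$
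For $N\ge1$, each $\Gamma$-orbit of pairs $(\boldsymbol a,\gamma)$ is free and has one representative with $a_0,a_1\in[0,m]$. Set $a_{N+1}=\gamma(a_1)$ and fold this walk into $[0,m]$. At each time $1\le j\le N$ where the folded height is $e\in\{0,m\}$, put $b_+$ if $a_{j-1}=a_{j+1}$ and $b_-$ otherwise, where $b_\pm=\frac12(|e^+\rangle\pm|e^-\rangle)$. The height at time $0$ is $K^{-1}$ of the height at time $N$. At size zero, the pairs $(e,1)$ and $(e,r_e)$ go to $2b_+$ and $2b_-$, and interior vertices go to themselves.

The decorated walk determines the representative, so this is a linear bijection. It commutes with $\Omega$, since both sides acquire the sign $\eta(r_e)$ exactly when time $1$ carries $b_-$.

The checks for cups and caps are local. On both sides, a cup whose tip is at $e$ creates $b_+$ with weight $\cos e\theta$. A cup based at $e$ acts, up to the same weight on both sides, as $b_\sigma\mapsto\sum_{\sigma'}b_{\sigma'}\otimes b_{\sigma\sigma'}$. A cap whose tip is at $e$ kills $b_-$ and removes $b_+$. A cap based at $e$ acts as $b_\sigma\otimes b_{\sigma'}\mapsto b_{\sigma\sigma'}/\cos e\theta$. This proves (6.1).

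Now split (6.1) according to the $\Gamma$-conjugacy class of $\gamma$. The reflections give $\mathsf R$, and the identity gives $\mathsf R'$. A translation by $d\ne0$ is conjugate to its inverse and has centraliser $2m\mathbb Z$, which gives the remaining terms. ∎

## 7. Conclusion

Theorems 2, 3 and 4, together with [5], decompose the height modules of every finite connected simple graph. For $\rho>2$, the decomposition depends only on $\beta$ and on traces of the graph and its twist, apart from one angle at $\beta=0$. On a cycle with $|\beta|<2$ and $K=1$, Proposition 6.1(5) shows that the isomorphism class varies continuously with $S$, although the character does not.

We have described the summands through their filtrations and characters, and have not determined their full Loewy diagrams. Complex eigenvectors and non-invertible seams also remain to be treated.

## A. Characters of the tilting and vacuum families

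### A.1 Tilting complexes

Over a quasi-hereditary algebra, every finite-dimensional module $N$ is quasi-isomorphic to a bounded complex of tilting modules, unique up to homotopy [14]. Apply to this complex the functor $\mathrm{Hom}(\mathsf T_\mu,-)/\mathrm{rad}$, which extracts the multiplicity space of $\mathsf T_\mu$. Denote the cohomology by $\Phi_\mu^i(N)$.

By Ringel duality, $\Phi_\mu$ is computed by tensoring with a bounded complex of finitely generated projective right modules. It thus extends to all modules. It has the following properties.

**(a)** Short exact sequences give long exact sequences. The coefficient of $[\mathsf T_\mu]$ in $[N]$ is $\sum_i(-1)^i\dim\Phi^i_\mu(N)$. Cutting at $\mu$ does not change $\Phi_\mu$.

**(b)** A module with a standard filtration has a tilting coresolution, so its $\Phi^i_\mu$ vanish for $i<0$. The coresolution of $\mathsf W_\nu$ starts with $\mathsf T_\nu$ and continues with labels $\succ\nu$, so $\dim\Phi_\mu^0(\mathsf W_\nu)=\delta_{\mu\nu}$. The dual statements hold for costandard filtrations.

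**(c)** Let $C'$ have a costandard filtration and $C$ a standard one. If a composite $C'\to N\to C$ is nonzero on $\Phi^0_\mu$, then $\mathsf T_\mu$ is a summand of $N$.

To see (c), compose with the first terms $T'\to C'$ and $C\to T$ of the two resolutions. These maps are respectively surjective and injective on $\Phi^0_\mu$. Hence some component $\mathsf T_\mu\to N\to\mathsf T_\mu$ is invertible.

### A.2 Proof of Theorem 1(1)

We show that a suitable projective module is tilting, as happens for the blob algebra [12]. Its endomorphisms are obtained from the centre by deformation, following an idea of Soergel [20].

If $p=\infty$, no arrow leaves $\lambda$ and there is nothing to prove. Let $p<\infty$ and $\mu\succ\lambda$. Cut at $\mu$ and pass to the quasi-hereditary quotient $\mathsf B$ whose labels form the interval $I=[\lambda,\mu]$. By reciprocity, $P=\mathsf Be_\mu$ contains each $\mathsf W_\nu$ with $\nu\in I$ once in a standard filtration. Each $\mathsf W_\nu$ has socle $\mathsf Q_\mu$, because $e_{\nu'}\mathsf W_\nu$ generates a copy of $\mathsf W_{\nu'}$ for every $\nu'\succeq\nu$. So the socle of $P$ is a sum of copies of $\mathsf Q_\mu$.

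It suffices to prove that the local algebra $E=e_\mu\mathsf Be_\mu$ has a one-dimensional socle. Indeed, $P$ then embeds in the injective hull $P^\vee$ of $\mathsf Q_\mu$, and equals it by dimension. So $P=\mathsf T_\lambda$, and $\mathsf W_\mu$ occurs once.

*Deformation.* Replace $q$ by $qe^h$. The algebra $E_{\mathcal O}$ has a cellular basis $(b_\nu)_{\nu\in I}$, where $b_\nu$ factors through $e_\nu$. It acts by a scalar on each rank-one module $e_\mu\mathsf W_{\nu'}$, which we call its value at $\nu'$. The value of $b_\nu$ at $\nu'$ vanishes unless $\nu'\preceq\nu$. Its value at $\nu$ has valuation $v(\nu,\mu)$, the multiplicity of $\mathsf Q_\mu$ in the cokernel of the deformed Gram map of $\mathsf W_\nu$. This is finite by (3.1), so $E_{\mathcal O}\subset\mathcal O^I$.

Let $j(\nu,\mu)$ be the number of arrows $\nu\to\nu'$ with $\nu'\preceq\mu$. The valuation of (3.1) gives
$$\sum_\mu v(\nu,\mu)\dim\mathsf Q_\mu(N)=\sum_{\nu\to\nu'}\dim\mathsf W_{\nu'}(N)=\sum_\mu j(\nu,\mu)\dim\mathsf Q_\mu(N).\tag{A.1}$$

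*Central elements.* We construct $G_\nu\in E_{\mathcal O}$ that vanishes at all $\nu'\not\preceq\nu$ and has valuation $j(\nu,\mu)$ at $\nu$.

For a chain, let $Y=F$ if $\theta_-^2=1$, and $Y=\bar F$ otherwise. The difference of two of its values $Y_\nu-Y_{\nu'}$ has valuation equal to the number of arrows joining $\nu$ and $\nu'$. Take $G_\nu=\prod_{\nu\prec\nu'\preceq\mu}(Y-Y_{\nu'})$.

For a ladder, $\theta_\pm^2\ne1$. So the equations
$$F=\theta_+e^{y+z}+\theta_+^{-1}e^{-y-z},\qquad\bar F=\theta_-e^{y-z}+\theta_-^{-1}e^{z-y}$$
define $y,z\in E_{\mathcal O}$ by power series. At the label $t$ of (3.2), the value of $(y,z)$ is $(0,th)$ in the first class and $(th,0)$ in the second. Here $t\ne0$, because $k(\lambda)>0$. For two sets $\mathcal Y,\mathcal Z$ of $i$ nonzero numbers each, put
$$G=h^i\Big[\prod_{t\in\mathcal Y}\Big(1-\frac y{th}\Big)+\prod_{t\in\mathcal Z}\Big(1-\frac z{th}\Big)-1\Big]\in\mathcal O[y,z].\tag{A.2}$$
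This polynomial vanishes at the corresponding $2i$ points. It has valuation $i$ at any other point $(th,0)$ or $(0,th)$.

Take $i=\ell(\mu)-\ell(\nu)=j(\nu,\mu)$. The labels $\nu'\in I$ with $\nu'\not\preceq\nu$ give at most $i$ points on each axis. Completing them by auxiliary points if needed, we obtain $G_\nu$.

*End of the proof.* By triangularity, $G_\nu=\sum_{\nu'\preceq\nu}g_{\nu\nu'}b_{\nu'}$, and $j(\nu,\mu)=v(\nu,\mu)+\mathrm{val}\,g_{\nu\nu}$. Thus $v(\nu,\mu)\le j(\nu,\mu)$ for every $\mu\succeq\nu$, and (A.1) forces equality. The $g_{\nu\nu}$ are therefore units, and the $G_\nu$ form a basis.

For a chain, $E$ is generated by one element, so its socle is one-dimensional. For a ladder, $E$ is generated by $y$ and $z$, with $yz=0$. The interval $I$ has $i=\ell(\mu)-\ell(\lambda)$ points on each axis, and (A.2) for these points vanishes in $E_{\mathcal O}$. So $E$ is a quotient of
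$$\mathbb C[y,z]/(yz,\ cy^i+c'z^i),\qquad cc'\ne0.$$
Both algebras have dimension $2i$, and the latter has a one-dimensional socle. ∎

**Lemma A.1.** *Let $\nu$ be a regular label of $\mathsf A$ with $k(\nu)>0$. Then $\Phi^1_\mu(\mathsf W_\nu)=\Phi_\mu^{-1}(\mathsf W_\nu^\vee)=0$, unless $\mu\succ\nu$ and $\ell(\mu)=\ell(\nu)+1$.*

*Proof.* We may assume that $\mu\succ\nu$ and $\ell(\mu)\ge\ell(\nu)+2$, and cut at $\mu$. Let $\nu_1,\nu_2$ be the two labels at level $\ell(\nu)+1$. By the above, $\mathsf T_{\nu_i}$ is the quotient of $P=\mathsf T_\nu$ with standard factors in $[\nu_i,\mu]$. Let $P'$ be the quotient of $P$ with standard factors in both intervals. The sequence
$$0\to\mathsf T_\nu/\mathsf W_\nu\to\mathsf T_{\nu_1}\oplus\mathsf T_{\nu_2}\to P'\to0$$
is right exact by construction, and exact by dimension. By (b), $\Phi^1_\mu(\mathsf W_\nu)\simeq\Phi^0_\mu(\mathsf T_\nu/\mathsf W_\nu)=0$. Duality gives the other statement. ∎

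### A.3 Proof of Theorem 1(2)

Now keep $q$ fixed, and replace $x$ by $xe^h$ in $\Sigma=\{x+x^{-1}\}$. Let $W$, $W^\vee$ and $T$ be the lifts of $\mathsf W_\lambda$, $\mathsf W_\lambda^\vee$ and $\mathsf T_\lambda$. By (3.1), the module $\mathsf D=W^\vee/W$ has finite length.

**Lemma A.2.** *The module $\mathsf D$ has a filtration with one factor $\mathsf W_\mu$ or $\mathsf W_\mu^\vee$ for each arrow $\lambda\to\mu$.*

*Proof.* As in [13], we factor the Gram map through an XXZ module. Take the untwisted family on $\mathbb Z$ with $S_a=(-q)^a$. It has the automorphism $\tau_1|\boldsymbol a\rangle=(-q)^{N/2}|\boldsymbol a+1\rangle$. Specialising $\tau_1$ to $xe^h$ gives a family $X$ of free $\mathcal O$-modules of rank $d_0(N)$. Its size-zero part gives maps $W\to X\to W^\vee$ whose composite is the Gram map, so both are injective.

Consider the top of $X$ at size $2s$, in the basis (2.1). Each flip $(a,a+1,a)\leftrightarrow(a,a-1,a)$ changes the sign of a walk. Flips connect all walks with the same parity of $a_0$, so the top is generated over $\mathcal O$ by $|0,1,0,\dots,1,0\rangle'$. On this generator, $\Omega^2=1$, and $s$ flips give $\Omega=q^s\tau_1$. The top therefore vanishes unless $x^2=q^{-2s}$. In that case, it has dimension at most one, with label $(s,xq^s)$. These are the arrows with $\sigma=-1$.

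For the $\mathcal O$-dual of $X$, the same calculation gives $\Omega=q^{-s}\tau_1$, and hence the arrows with $\sigma=1$. So $X/W$ is filtered by quotients of standard modules, and $W^\vee/X$ by submodules of costandard modules, with one factor per arrow. By (3.1), $\dim\mathsf D(N)=\sum_{\lambda\to\mu}\dim\mathsf W_\mu(N)$. Hence none of these quotients or submodules is proper. ∎

The targets of the arrows from $\lambda$ are distinct and have odd levels. By (b) and Lemma A.1, $\Phi^0_\mu(\mathsf D)$ is one-dimensional if $\lambda\to\mu$, and zero otherwise.

Set $C=T/W$ and $C'=\ker(T\to W^\vee)$. There is an exact sequence
$$0\to C'\to C\to\mathsf D\to0 .$$
These modules vanish at size zero, so they are modules over the undeformed algebra with the size-zero idempotent set to zero. We apply the functors $\Phi_\mu$ of this quotient, which give $\mathcal O$-modules.

The modules $C$ and $C'$ are free over $\mathcal O$, and their reductions have a standard and a costandard filtration, respectively. By (b) and Nakayama's lemma, $\Phi^0_\mu(C)$ is free and $\Phi_\mu^i(C')=0$ for $i>0$. So $\Phi^i_\mu(C)$ is torsion for $i>0$. The coefficient of $[\mathsf T_\mu]$ in $[C/hC]=[\mathsf T_\lambda]-[\mathsf W_\lambda]$ is thus the rank of $\Phi^0_\mu(C)$.

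Since $\mathsf T_\lambda$ is indecomposable, (c) shows that $\Phi^0_\mu(C'/hC')\to\Phi^0_\mu(C/hC)$ vanishes. The image of $\Phi_\mu^0(C')$ therefore lies in $h\Phi^0_\mu(C)$. Its cokernel is $\Phi^0_\mu(\mathsf D)$, so the rank of $\Phi^0_\mu(C)$ is the minimal number of generators of $\Phi^0_\mu(\mathsf D)$. This is $1$ if $\lambda\to\mu$, and $0$ otherwise. ∎

### A.4 Proof of (5.5)

We have $\mathsf U_0=\bigoplus_\varepsilon\overline{\mathsf W}_\varepsilon$, and $\mathsf U^0$ is its dual. If $\beta^2=4$, each $\overline{\mathsf W}_\varepsilon$ is irreducible. Then $\mathsf U_0\to\mathsf U^0$ is an isomorphism, so $\mathsf U=\mathsf U_0$, and Theorem 1(1) gives (5.5).

Let $\beta^2\ne4$, and write $\lambda=(0,-\varepsilon q)$ and $\nu=(1,-\varepsilon)$. These labels are regular, at levels $0$ and $1$. The coefficients of $[\mathsf U]$ with $k(\mu)=0$ are read off at size zero, so let $k(\mu)>0$. The sequence $0\to\mathsf W_\nu\to\mathsf W_\lambda\to\overline{\mathsf W}_\varepsilon\to0$ shows that $\Phi^i_\mu(\overline{\mathsf W}_\varepsilon)=0$ for $i<-1$, and that
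$$\dim\Phi_\mu^{-1}(\overline{\mathsf W}_\varepsilon)=\delta_{\mu\nu},\qquad\Phi_\mu^0(\overline{\mathsf W}_\varepsilon)=\ker\big(\Phi^1_\mu(\mathsf W_\nu)\to\Phi^1_\mu(\mathsf W_\lambda)\big).$$

We claim that this kernel is zero. By Lemma A.1, we may assume that $\mu$ has level $2$, and cut at $\mu$. Extend $\mathsf W_\nu\to\mathsf W_\lambda$ to a map $\iota:\mathsf T_\nu\to\mathsf T_\lambda$. It is injective because $\mathsf T_\nu$ has a simple socle. Let $T^-\subset\mathsf T_\lambda$ be the submodule formed by the standard factors of levels $0$ and $1$.

Deform $q$ to $qe^h$. The element $F-\bar F$ vanishes on these factors, since they have $k=0$ or $x=\pm1$. The deformed algebra is semisimple over the fraction field, so $F-\bar F$ kills $T^-$. On the other hand, in the algebra $E_{\mathcal O}$ of the interval $[\nu,\mu]$, it has value $0$ at $\nu$ and valuation one at $\mu$. As $E_{\mathcal O}$ is local, this element is not divisible by $h$. So it does not kill $\mathsf T_\nu$.

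It follows that $\iota(\mathsf T_\nu)\not\subset T^-$. The quotient $\mathsf T_\lambda/T^-$ is a sum of copies of the irreducible $\mathsf T_\mu$. Hence the map $\mathsf T_\mu=\mathsf T_\nu/\mathsf W_\nu\to\mathsf T_\lambda/\mathsf W_\lambda$ is a split injection. Applying $\Phi^0_\mu$ proves the claim.

Thus $\Phi_\mu^0(\mathsf U_0)=\Phi^0_\mu(\mathsf U^0)=0$. In the sequence
$$\Phi^0_\mu(\mathsf U_+)\to\Phi^0_\mu(\mathsf U)\to\Phi^0_\mu(\mathsf U/\mathsf U_0),$$
the first map is onto and the second is injective. Since $\mathsf U$ has no summand $\mathsf T_\mu$, property (c) gives $\Phi^0_\mu(\mathsf U)=0$. By (b), $\Phi^i_\mu(\mathsf U)$ equals $\Phi^i_\mu(\mathsf U_0)$ for $i<0$ and $\Phi^i_\mu(\mathsf U^0)$ for $i>0$. The Euler characteristic is therefore $-2$ if $\mu=(1,-\varepsilon)$ with $\varepsilon\in\mathcal E$, and $0$ otherwise. ∎

## B. Structure of the cyclic families

This appendix proves Proposition 6.1.

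### B.1 Characters and semisimple sectors

For (1), let $\gamma(a)=c-a$. The proof of Proposition 5.1 applies to $\mathsf Z_\gamma$, since all the traces are finite. We have $\mathrm{tr}(\gamma A^N)=2^N$ for $N\equiv c\pmod2$, and $\gamma$ has at most one fixed point. Formula (5.1) gives $\chi_N(j)=x^j+(-x)^j$ with $x^2=-\kappa(-1)^c$. For even $c$, the label at size zero has the same value of $x^2$. If $x^2=q^{2s}$ with $2s\equiv c\pmod 2$, then $e^{2\mathrm is\theta}=-\kappa$, and so $S_{c/2+s}=0$. This is excluded. Hence all labels are isolated, which proves (1).

For (2), the family $\mathsf C=\mathsf C_{d,\zeta}$ has dimension $p\,d_{|d|/2}(N)$. For generic $\zeta$, the $p$ standard families of the lowest size are irreducible and distinct, so their sum is $\mathsf C$. Traces of diagrams are Laurent polynomials in $\zeta$, so the character identity holds for all $\zeta$.

The values of $x$ in (2) form a coset of the $p$-th roots of unity. By (3.2), a non-isolated label $(|d|/2,x)$ shares its block only with $(|d|/2,q^d/x)$ among them. The block is a chain if $x^2=q^d$, and a ladder otherwise.

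The diagonal Hermitian form with weights $\kappa^{a_0}\prod_{j=1}^NS_{a_j}^{-1}$ is well defined on $\mathsf C$, non-degenerate and invariant. A chain sector is multiplicity-free. For any subfamily $\mathsf N$ of it, the quotient by $\mathsf N^\perp$ has the same factors as $\mathsf N$, so $\mathsf N\cap\mathsf N^\perp=0$. Such a sector is thus semisimple, as is a sector with an isolated label. This proves (3).

### B.2 Summands of a ladder sector

For $N>|d|$, the coefficients of an insertion state change sign under each flip. Flips connect all walks with the same parity of $a_0$. The two parity classes are exchanged by $\Omega$. The square of the shift changes $\sum_{j=1}^N a_j$ by $2d$, so $\Omega^2$ acts on insertion states as $\kappa(-1)^d=q^d$. Using the Hermitian form, we obtain, for $\mu=(k,x)$ with $2k>|d|$,
$$\dim\mathrm{Hom}(\mathsf W_\mu,\mathsf C)=\dim\mathrm{Hom}(\mathsf C,\mathsf W_\mu^\vee)\le\delta_{x^2,q^d}.\tag{B.1}$$
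Let $\mathsf Y$ be a ladder sector. In its block, $x^2=q^d$ holds exactly at odd distance from the lowest labels of $\mathsf Y$.

We show that every nonzero summand $\mathsf N$ of $\mathsf Y$ is nonzero at size $|d|$. Suppose not, and let $\mu$ be the label of a factor of $\mathsf N$ with the least $k$. There are maps $\mathsf W_\mu\to\mathsf N\to\mathsf W_\mu^\vee$ with nonzero composite. By (B.1), $\mu$ is at odd distance. By (B.1) again, the first map kills the two standard subfamilies of the next level, whose sum is the radical of $\mathsf W_\mu$. Dually, the second map lands in $\mathsf Q_\mu$. So $\mathsf Q_\mu$ is a summand of $\mathsf C$.

Over $\mathcal L_0$, the family $\mathsf C$ is a sum of families with fixed boundary conditions on $\mathbb Z$. In each truncation, these have standard filtrations, by Theorem 2 for a long cycle. The restriction of $\mathsf Q_\mu$ therefore has one too. Let $k'\le k''$ be the values of $k$ at the next level. For $N\le2k''$, we have
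$$\dim\mathsf Q_\mu(N)=d_k(N)-d_{k'}(N)-d_{k''}(N).$$
Since $d_k=\sum_{l\in k+\mathbb Z_{\ge0}}\dim\mathsf V_l$, the multiplicity of $\mathsf V_{k''}$ would be $-1$. This is a contradiction.

We need one more observation. Let $\mu$ lie one level above the lowest labels of $\mathsf Y$. Then $\mathsf Q_\mu$ occurs twice in $\mathsf Y$, and by (B.1) at most once in its top. Hence:

(∗) The subfamily generated by $\mathsf Y(|d|)$ contains a factor $\mathsf Q_\mu$.

### B.3 Ladder sectors with $d\ne0$

Let $w,w'$ be the eigenvectors of $\Omega$ in $\mathsf Y(|d|)$, with eigenvalues $x$ and $q^d/x$. By Appendix B.2, a non-trivial splitting of $\mathsf Y$ separates $w$ from $w'$. By (∗), one of them generates a nonzero insertion state of label $\mu$.

The labels are not isolated, so $x^{2p}=q^{dp}$. Since $x^{2p}=\kappa^p\zeta^{\pm2}$, this means $\zeta^2=(-1)^{dp}$. The antilinear map $J|\boldsymbol a\rangle=(-1)^{da_0}|\boldsymbol a\rangle$ is then well defined on $\mathsf C$. It commutes with cups and caps up to signs, and $J\Omega=q^d\Omega J$. So it exchanges the lines of $w$ and $w'$, and preserves the insertion space of label $\mu$.

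This space is one-dimensional by (B.1). It therefore lies in both of the subfamilies generated by $w$ and $w'$. Hence $\mathsf Y$ is indecomposable.

### B.4 Ladder sectors with $d=0$

Write $\psi_a=a\theta+\phi$, and view states as quasi-periodic functions of the walk. For some $\varepsilon=\pm1$ and $0<s<p$, the plane $\mathsf Y(0)$ is spanned by $\varepsilon^a\sin s\psi_a$ and $\varepsilon^a\cos s\psi_a$. These states are orthogonal and have equal norms. Let $\lambda$ be their label. The two labels $\mu_1,\mu_2$ at level one have $k=s$ and $k=p-s$.

Each state of $\mathsf Y(0)$ defines a map $\mathsf W_\lambda\to\mathsf Y$. Let $\Lambda_i$ be the space of states whose map kills $\mathsf W_{\mu_i}$. It is a proper subspace by (∗). We claim that
$$\Lambda_1=\mathbb C\,\varepsilon^a\sin s\psi_a,\qquad\Lambda_2=\mathbb C\,\varepsilon^a\sin(s\psi_a-p\phi).\tag{B.2}$$

Take the singular vector of $\mathsf W_{0,(-q)^s}(2s)$ over $\mathbb C(q)$. Normalise its coefficients to be coprime Laurent polynomials, so that it is nonzero at every $q$. Apply the corresponding combination of diagrams to the state $\sin s\psi_a$. The coefficient of a walk with given steps is a Laurent polynomial in $e^{\mathrm i\theta}$ and $e^{\mathrm i\psi_{a_0}}$.

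This polynomial vanishes for $\theta=\pi/(n+1)$, $\phi=0$ and $s<a_0\le n-s$, because the Perron–Frobenius model on $A_n$ is semisimple. These points are Zariski dense, so it vanishes identically. Multiplication by $(-1)^{a_0}$ gives the case $\varepsilon=-1$. Replacing $(s,\varepsilon)$ by $(p-s,\varepsilon e^{\mathrm ip\theta})$ gives $\Lambda_2$, and (B.2) follows.

The lines $\Lambda_i$ are determined by the family $\mathsf Y$. So are the lines $\Lambda_i^\perp$, through the dual construction and the invariant form. The angle between $\Lambda_1$ and $\Lambda_2$ is $p\phi$, so the cross-ratio of the four lines determines $\cos^2p\phi$. This proves (5).

If $\cos p\phi\ne0$, the four lines are distinct. Every endomorphism of $\mathsf Y$ is then scalar at size zero, and $\mathsf Y$ is indecomposable by Appendix B.2. If $\cos p\phi=0$, some reflection of $\mathbb Z$ preserves $S$ up to sign. It exchanges the lines of the two plane waves in $\mathsf Y(0)$, so it splits $\mathsf Y$ into two eigenspaces. Each is one-dimensional at size zero, and hence indecomposable. This proves (4). ∎
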